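\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Te}{Theorem}[section]
\newtheorem{Po}[Te]{Proposition}
\newtheorem{Cr}[Te]{Corollary}
\newtheorem{Lm}[Te]{Lemma}
\newcommand{\Bdm}{\noindent{\it Proof.}\ }
\newcommand{\Edm}{\ \rule{2mm}{2mm}\medskip}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The comparison of Hochschild homology with Poisson homology is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To any homogeneous Diophantine equation we attach a noetherian AS-regular algebra $A$
deforming a polynomial Poisson algebra $S$. The Hochschild homology of $A$ is isomorphic to
the Poisson homology of $S$, as a graded space, if and only if the equation has no non-trivial
solution in natural numbers. A second construction shows that no algorithm decides the
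degeneration of the Brylinski spectral sequence, even for Calabi-Yau algebras in which the
commutator of any two generators has degree at most one. For these algebras, and for Poisson
brackets of degree at most one, the isomorphism problem is undecidable as well.
\end{abstract}

\section{Introduction}

Throughout, $k$ is a field of characteristic zero and $\N=\{0,1,2,\ldots\}$. Let $A$ be a
$k$-algebra with an exhaustive filtration $F_0A\subset F_1A\subset\cdots$ such that
$S=\mathrm{gr}(A)$ is a commutative polynomial algebra. The filtration degree of an element
will be called its \emph{order}. Commutators in $A$ induce a Poisson bracket on $S$, and
Brylinski~\cite{bry} constructed a spectral sequence
\begin{equation}\label{ss}
E^2=HP_\bullet(S)\Longrightarrow HH_\bullet(A)
\end{equation}
from Poisson homology to Hochschild homology. Berger and Pichereau~\cite{bp} single out two
questions on which its usefulness depends.

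\medskip
(Q) Are $HH_\bullet(A)$ and $HP_\bullet(S)$ isomorphic?

(Q$'$) Do all the differentials of (\ref{ss}) vanish from $E^2$ onwards?
\medskip

Positive answers have been found class by class. Kassel~\cite{kas} treated enveloping algebras.
Van den Bergh~\cite{vdb} used the method for generic Sklyanin algebras of dimension 3, and
Marconnet~\cite{mar} for generic cubic AS-regular algebras. In~\cite{bp}, both questions are
settled for a 3-Calabi-Yau algebra whose Poisson potential has non-isolated singularities, by
lifting every Poisson cycle explicitly. For formal quantizations, the comparison in cohomology
is due to Kontsevich~\cite{kon}. Negative answers also occur, for instance for the Weyl algebra
with both generators of order 1. One would therefore like a criterion which tells, from a
presentation of $A$, whether the comparison holds. We prove that there is no effective
criterion. Our first theorem shows that (Q) is an arithmetic question.

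\begin{Te}\label{graded}
Let $P\in\mathbb{Z}[a_0,\ldots,a_n]$ be homogeneous of degree $e\geq1$, and set
$Q=(a_0+\cdots+a_n)^{e(n+3)}$. Let $A$ be the algebra with generators $a_i$, $x_i$
$(0\leq i\leq n)$, $u_{ij}$ $(0\leq i<j\leq n)$, $u_*$, $v$, and relations
$$[u_{ij},x_j]=a_ix_j,\quad [u_{ij},x_i]=-a_jx_i,\quad [u_*,x_i]=Px_i,\quad [v,x_i]=Qx_i,$$
all other pairs of generators commuting. Grade $A$ by $\deg a_i=\deg x_i=\deg u_{ij}=1$,
$\deg u_*=e$, $\deg v=e(n+3)$. Filter $A$ by giving order $0$ to $a_i$ and $x_i$, order $1$ to
$u_{ij}$ and $u_*$, and order $2$ to $v$. Then $A$ is a noetherian AS-regular domain,
$S=\mathrm{gr}(A)$ is a polynomial algebra, and the following are equivalent.
\\ 1) For every $p$, the graded vector spaces $HH_p(A)$ and $HP_p(S)$ are isomorphic.
\\ 2) The Brylinski spectral sequence of $A$ degenerates at $E^2$.
\\ 3) The polynomial $P$ has no zero in $\N^{n+1}\setminus\{0\}$.
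\end{Te}

Hilbert's tenth problem over $\Q$ has recently received a negative answer~\cite{oai}. Bhargava
and Burungale prove moreover that no algorithm decides whether a smooth projective
geometrically integral variety over $\Q$ has a rational point (\cite{bb}, Corollary 1.2(5)).
From this result we obtain the following.

\begin{Cr}\label{undec}
No algorithm decides (Q), understood for graded spaces, or (Q$\,'$) for the AS-regular algebras
of Theorem \ref{graded}.
\end{Cr}

Our second theorem concerns Calabi-Yau algebras and is independent of the
preprints~\cite{bb,oai}. Let $\g$ be a finite dimensional Lie algebra and let $f$ be a scalar
2-cocycle. The \emph{Sridharan algebra} $U_f(\g)$ is generated by $\g$ with the relations
$xy-yx=[x,y]+f(x,y)$~\cite{sri}. We denote by $S_f(\g)$ the symmetric algebra of $\g$ with the
Poisson bracket $\{x,y\}=[x,y]+f(x,y)$. The algebra $U_f(\g)$ is a noetherian domain, and it is
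Calabi-Yau when $\g$ is unimodular (\cite{hvz}, Section 5).

\begin{Te}\label{cy}
Let $W\subset\N$ be a recursively enumerable set. There exist two unimodular metabelian Lie
algebras $\g$ and $\g_0$ on the same finite dimensional space, and two alternating forms $f$
and $f'$ which are cocycles of both, all defined over $\Q$, with the following property. For
$t\in k$, set $f_t=f+tf'$. The Calabi-Yau algebra $U_{f_t}(\g)$ has a filtration with
polynomial graded algebra, obtained by giving order $0$ or $1$ to the elements of a fixed basis
of $\g$, and the following are equivalent.
\\ 1) The Brylinski spectral sequence of $U_{f_t}(\g)$ degenerates at $E^2$.
\\ 2) The algebras $U_{f_t}(\g)$ and $U_{f_t}(\g_0)$ are isomorphic.
\\ 3) The Poisson algebras $S_{f_t}(\g)$ and $S_{f_t}(\g_0)$ are isomorphic.
\\ 4) $t\in W$.
\end{Te}

The isomorphisms in 2) and 3) are not required to respect any filtration. Taking $W$
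non-recursive, we see that (Q$'$), the isomorphism problem for Sridharan algebras, and the
isomorphism problem for Poisson brackets of degree $\leq1$ are all undecidable, already in a
single one-parameter family. Together with Corollary \ref{undec}, this shows that neither the
presentations for which (\ref{ss}) degenerates, nor those for which it does not, can be listed
by an algorithm.

Let us say what is borrowed. The isomorphism problem for arbitrary finitely presented
non-commutative algebras is known to be undecidable (see~\cite{poo}, Section 13). The point of
Theorem \ref{cy} is that this persists for Sridharan algebras, whose \emph{filtered}
isomorphism classes, for the standard filtration, are described by a Lie algebra and a
cohomology class~\cite{sri}. The translation of Diophantine equations into linear differential
equations through Euler operators is classical, see Denef and Lipshitz~\cite{dl} and Abramov
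and Petkov\v{s}ek~\cite{ap}. Our Lemma \ref{pde} is a variant of it. The comparison tools of
Section 2 come from Kassel~\cite{kas} and from Block and Getzler~\cite{bg}.

Theorem \ref{graded} is proved in Section 3, and Theorem \ref{cy} in Sections 4 and 5. The
algebras of the first theorem are not quadratic and their brackets are not unimodular, while
the relations in the second are not homogeneous. We do not know whether (Q$'$) is decidable for
quadratic graded Calabi-Yau algebras.

\section{Hochschild complexes and Poisson complexes}

For a Poisson algebra $S$, the homology $HP_\bullet(S)$ is that of the K\"ahler forms
$\Omega^\bullet(S)$ for the Brylinski differential $\delta$, normalized by
$\delta(F\,dG)=\{F,G\}$. Contraction and Lie derivative are denoted by $\iota$ and $L$.

Let $R$ be a polynomial algebra and let $D_1,\ldots,D_r$ be commuting derivations of $R$. Let
$A$ be the iterated Ore extension obtained by adjoining to $R$ commuting variables
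$u_1,\ldots,u_r$ such that $[u_j,F]=D_jF$ for $F\in R$. Let $T$ be the polynomial algebra
$R[u_1,\ldots,u_r]$ with the bracket $\{u_j,F\}=D_jF$, $\{u_i,u_j\}=0$, $\{R,R\}=0$. Writing
$\partial_j=\partial/\partial u_j$, the Brylinski differential of $T$ is
\begin{equation}\label{delta}
\delta=\sum_j\left(\iota_{D_j}L_{\partial_j}-L_{D_j}\iota_{\partial_j}\right).
\end{equation}
The next proposition is an infinitesimal form of the equivariant Hochschild-Kostant-Rosenberg
theorem of~\cite{bg}.

\begin{Po}\label{hkr}
There is an isomorphism $HH_\bullet(A)\simeq HP_\bullet(T)$. It is linear over
$\bigcap_j\ker D_j$, and it preserves every grading for which each $D_j$ is homogeneous of the
same degree as $u_j$.
\end{Po}
\Bdm
Set $U=k[u_1,\ldots,u_r]$. Since $A$ is free over $R$ on both sides, the bar complex
$A\otimes R^{\otimes\bullet}\otimes A$ is a free bimodule resolution of $A\otimes_RA$. It has
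the commuting endomorphisms
$$a\otimes\mathbf{F}\otimes a'\longmapsto
au_j\otimes\mathbf{F}\otimes a'-a\otimes\mathbf{F}\otimes u_ja'
-a\otimes D_j\mathbf{F}\otimes a',$$
where $D_j$ acts on $R^{\otimes\bullet}$ by the Leibniz rule. On
$\mathrm{gr}(A\otimes_RA)=U\otimes R\otimes U$ they induce multiplication by the regular
sequence $u_j\otimes1\otimes1-1\otimes1\otimes u_j$. So their Koszul complex is a free bimodule
resolution of $A$. Consequently $HH_\bullet(A)$ is computed by the Koszul complex of the
operators $D_j$ on the Hochschild complex
$$C_p(R,A)=A\otimes R^{\otimes p}=U\otimes R^{\otimes(p+1)}.$$

Consider $Y=-\sum_j\partial_j\otimes D_j$ as a derivation of $R$ with coefficients in the
commutative ring $k[[\partial_1,\ldots,\partial_r]]$, which acts on $U$. For $F\in R$ and
$\mu\in U$, the product $F\mu\in A$ corresponds to $e^Y(\mu\otimes F)\in U\otimes R$. Thus the
differential $b$ of $C_\bullet(R,A)$ is the usual Hochschild differential of $R$, except that
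the product $F_pF_0$ in the last face is replaced by $(e^YF_p)F_0$. Define
$\chi:C_p(R,A)\rightarrow U\otimes\Omega^p(R)$ by
$$\chi(\mu\otimes F_0\otimes\cdots\otimes F_p)=
\int_{0\leq t_1\leq\cdots\leq t_p\leq1}
\mu\otimes F_0\,d(e^{t_1Y}F_1)\wedge\cdots\wedge d(e^{t_pY}F_p)\;dt_1\cdots dt_p.$$
We have $\iota_Yd(e^{tY}F)=\frac{d}{dt}e^{tY}F$. Integrating the $i$-th term of $\iota_Y\chi$
with respect to $t_i$, between $t_{i-1}$ and $t_{i+1}$ (where $t_0=0$ and $t_{p+1}=1$), gives
$\iota_Y\chi=-\chi b$. Moreover $\chi D_j=L_{D_j}\chi$.

For the filtration by the degree in $U$, the graded map of $\chi$ is the identity of $U$
tensored with the Hochschild-Kostant-Rosenberg map. Hence $\chi$ is a quasi-isomorphism to
$(U\otimes\Omega^\bullet(R),\sum_j\partial_j\otimes\iota_{D_j})$. The Koszul complex of the
$L_{D_j}$ on the latter complex is (\ref{delta}), the Koszul generators being the $du_j$ up to
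sign. The last assertions are visible on the formula for $\chi$.
\Edm

We shall also use Kassel's theorem~\cite{kas} over the base ring $K=k[\hbar]$. If $\g$ is a Lie
algebra over $K$, free of finite rank, and $f$ is a 2-cocycle with values in $K$, then
\begin{equation}\label{kassel}
HH_\bullet(U_f(\g)/K)\simeq H_\bullet\left(\Omega^\bullet(S_f(\g)/K),\delta\right)
\end{equation}
as $K$-modules. Indeed, the two sides are the Chevalley-Eilenberg homologies of $\g$ with
coefficients in $U_f(\g)$ and in $S_f(\g)$, where $\g$ acts by commutators and by Poisson
brackets. Since $K$ contains $\Q$, symmetrization is an isomorphism between these two
$\g$-modules.

Finally, let $A$ be any filtered algebra as in the Introduction, and let
$\widetilde A=\bigoplus_p\hbar^pF_pA$ be its Rees algebra.

\begin{Lm}\label{torsion}
The spectral sequence (\ref{ss}) degenerates at $E^2$ if and only if every $\hbar$-torsion
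element of $H=HH_\bullet(\widetilde A/k[\hbar])$ is annihilated by $\hbar$.
\end{Lm}
\Bdm
The Hochschild complex of $\widetilde A$ over $k[\hbar]$ is the Rees complex of the filtered
Hochschild complex of $A$. So (\ref{ss}) is the Bockstein spectral sequence of multiplication
by $\hbar$. The subspace of $E^1$ formed by the boundaries of $d^1,\ldots,d^r$ is the image of
$\ker\hbar^r$ in $H/\hbar H\subset E^1$. If $N\subset H$ denotes the $\hbar$-torsion submodule,
degeneration at $E^2$ therefore means that $N=\ker\hbar+\hbar N$. This holds if $\hbar N=0$.
Conversely it implies $\hbar N=\hbar^2N$, hence $\hbar N=0$ because $N$ is non-negatively
graded.
\Edm

\section{A family of AS-regular algebras}

In this section $A$ and $S$ are as in Theorem \ref{graded}. Set
$R=k[a_0,\ldots,a_n,x_0,\ldots,x_n]$, $E_i=x_i\,\partial/\partial x_i$ and $E=\sum_iE_i$. The
algebra $A$ is obtained as in Section 2 from the commuting derivations
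$$D_{ij}=a_iE_j-a_jE_i,\qquad D_*=PE,\qquad D_v=QE.$$
Being a connected graded iterated Ore extension, it is a noetherian AS-regular domain, and $S$
is the polynomial algebra on the same generators. Denote by $J$ the set of indices of the
generators $u_{ij}$ and $u_*$.

We have two brackets on this polynomial algebra. The Poisson algebra $T$ of Proposition
\ref{hkr} is defined by all the above derivations, and $HH_\bullet(A)\simeq HP_\bullet(T)$.
Since $v$ has order 2, it is a Casimir element of $S$, so the bracket of $S$ is obtained by
replacing $D_v$ by $0$. We must compare the two differentials $\delta_S$ and $\delta_T$ on the
same space of forms.

Both preserve the multidegree $m\in\N^{n+1}$ in the variables $x_i$, where $dx_i$ counts as
$x_i$. We call $m$ the \emph{weight} and set $|m|=\sum_im_i$. Fix $m$, and let $C$ be the space
of forms of weight $m$. On $C$ we have the operators of left multiplication by $a_i$ and
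$da_i$, the contractions $\iota_i=\iota_{E_i}$, and for $s\in J$ the operators
$$\partial_s=L_{\partial/\partial u_s},\qquad \kappa_s=\iota_{\partial/\partial u_s},\qquad
\varepsilon_s=du_s\wedge\,\cdot\;.$$
Define $\partial_v$, $\kappa_v$, $\varepsilon_v$ in the same way. \emph{All these operators
commute in the graded sense, except that $[\kappa_s,\varepsilon_s]=1$ for $s\in J\cup\{v\}$.}
If $D_s=\sum_i\lambda_i(a)E_i$, then $\iota_{D_s}$ and $L_{D_s}$ act on $C$ as
$$\sigma_s=\sum_i\lambda_i\,\iota_i\qquad\mbox{and}\qquad
\theta_s=\sum_im_i\lambda_i+\sum_id\lambda_i\,\iota_i,$$
by Cartan's formula. According to (\ref{delta}),
\begin{equation}\label{two}
\delta_S=\sum_{s\in J}(\sigma_s\partial_s-\theta_s\kappa_s),\qquad
\delta_T=\delta_S+\tau,\qquad
\tau=Q\,\iota_E\,\partial_v-(|m|Q+dQ\,\iota_E)\,\kappa_v.
\end{equation}

\begin{Lm}\label{nonres}
If $m=0$ or $P(m)\neq0$, the complexes $(C,\delta_S)$ and $(C,\delta_T)$ are isomorphic by a
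map preserving the grading of Theorem \ref{graded}.
\end{Lm}
\Bdm
If $m=0$, the $\iota_i$ vanish on $C$ and $\tau=0$. Assume that $P(m)\neq0$. Let $Z$ be the
graded commutative algebra of operators generated by the $a_i$, $da_i$, $\iota_i$, $\partial_v$
and $\kappa_v$. Let $I$ be its ideal generated by the $\theta_s$ for $s\in J$, and let
$\mathfrak n$ be its ideal generated by the $n+1$ odd elements $\iota_i$. Then
$\mathfrak n^{n+2}=0$, and
$$\theta_{ij}\equiv m_ja_i-m_ia_j,\qquad\theta_*\equiv|m|P\pmod{\mathfrak n}.$$
Set $q=(a_0+\cdots+a_n)^e$. The form $q-\frac{q(m)}{P(m)}P$ vanishes on the line spanned by
$m$, whose ideal is generated by the $m_ja_i-m_ia_j$. Hence $q\in I+\mathfrak n$, and
$q^{n+2}\in I$. Therefore $Q=q^{n+3}$ and $dQ=(n+3)q^{n+2}dq$ belong to $I$, and so does
$\tau$. Write
$$\tau=\sum_{s\in J}\theta_s\tau_s,\qquad\tau_s\in Z.$$
Taking homogeneous components, we can assume that $\tau_s$ lowers the degree of forms by 1 and
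the grading by $\deg u_s$.

The operator $H=-\sum_{s\in J}\varepsilon_s\tau_s$ then preserves both degrees. It belongs to
the graded commutative algebra generated by $Z$ and the $\varepsilon_s$ for $s\in J$. So it
commutes with $\tau$, and it is nilpotent since there are finitely many $\varepsilon_s$. Now
$\delta_S$ commutes with $Z$ in the graded sense and $[\delta_S,\varepsilon_s]=-\theta_s$,
whence $[\delta_S,H]=\tau$. We conclude that
$$e^{-H}\,\delta_S\,e^{H}=\delta_S+\tau=\delta_T,$$
and $e^H$ is the required isomorphism.
\Edm

The two differentials are linear over $k[a]=k[a_0,\ldots,a_n]$. In the remaining weights, this
module structure distinguishes the two homologies.

\begin{Lm}\label{res}
Assume that $m\neq0$.
\\ 1) The homology of $(C,\delta_T)$ is annihilated by $Q^2$.
\\ 2) If $P(m)=0$, the homology of $(C,\delta_S)$ is not annihilated by any power of $Q$.
\end{Lm}
\Bdm
1) The operator $\theta_v=|m|Q+dQ\,\iota_E$ equals $-[\delta_T,\varepsilon_v]$, so it is
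homotopic to zero. Its product with the chain map $|m|Q-dQ\,\iota_E$ is $|m|^2Q^2$.

2) Let $\Sigma=\{i\mid m_i>0\}$. For $i\notin\Sigma$, we have $\iota_i=0$ on $C$. Consider the
graded commutative algebra with zero differential
$$\Lambda=\Omega^\bullet(k[a])[Q^{-1}]\otimes{\textstyle\bigwedge}(\iota_i,\ i\in\Sigma).$$
The localization $C[Q^{-1}]$ is a free $\Lambda$-module. A basis consists of the forms
$$x^m\Big(\bigwedge_{i\in\Sigma}\frac{dx_i}{x_i}\Big)\wedge\mu,$$
where $\mu$ runs over the monomials in the $u_s$, $du_s$, $v$, $dv$. By (\ref{two}), $\delta_S$
is $\Lambda$-linear. It sends such a form to a combination of basis elements with shorter
monomials $\mu$, the coefficients being scalar multiples of the $\sigma_s$ and $\theta_s$ for
$s\in J$. In particular $C[Q^{-1}]$ is a semi-free differential graded $\Lambda$-module.

Suppose that it is acyclic. An acyclic semi-free module is contractible, so it remains acyclic
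after any extension of scalars. Since $Q(m)\neq0$, there is a morphism $\Lambda\rightarrow k$
sending $a$ to $m$, and $da_i$, $\iota_i$ to $0$. It annihilates the $\sigma_s$ and the
$\theta_{ij}$. It also annihilates $\theta_*$, because $P(m)=0$. Thus
$k\otimes_\Lambda C[Q^{-1}]$ is a non-zero complex with zero differential, a contradiction.
\Edm

\noindent\emph{Proof of Theorem \ref{graded}.} The spectral sequence splits according to the
grading, and its term $E^1=\Omega^\bullet(S)$ is finite dimensional in each degree. Counting
dimensions gives the equivalence of 1) and 2). Under 3), Lemma \ref{nonres} applies to every
weight, and 1) follows from Proposition \ref{hkr}.

Assume 2). The elements of $k[a]$ are central in $A$ and have order 0, so the spectral sequence
is $k[a]$-linear. It also splits according to the weight. In each weight $m$, the $k[a]$-module
$HP_\bullet(S)$ is therefore the graded module of a filtration of
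$HH_\bullet(A)\simeq HP_\bullet(T)$. If $m\neq0$, it is annihilated by $Q^2$ by the first part
of Lemma \ref{res}, and the second part gives $P(m)\neq0$.
\Edm

\noindent\emph{Proof of Corollary \ref{undec}.} Let $X\subset\mathbb{P}^n$ be defined by
non-constant forms $P_1,\ldots,P_\ell$ with integer coefficients. Replacing them by powers, we
can assume that they have the same degree. The form
$$P=\prod_{\eta\in\{\pm1\}^{n+1}}\ \sum_{l=1}^{\ell}P_l(\eta_0a_0,\ldots,\eta_na_n)^2$$
has a zero in $\N^{n+1}\setminus\{0\}$ if and only if $X(\Q)\neq\emptyset$. By Theorem
\ref{graded}, an algorithm for (Q) or (Q$'$) would decide the latter condition,
contradicting~\cite{bb}.
\Edm

\noindent\emph{Example 3.3.} For $n=1$ and $P=a_0^2-ca_1^2$ with $c\in\N$, the algebra $A$ has
seven generators. Its Hochschild homology is isomorphic to the Poisson homology of $S$, as a
graded space, exactly when $c$ is not a perfect square.

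\section{Isomorphisms in a family of Calabi-Yau algebras}

Let $R$ be a polynomial algebra. A derivation of $R$ is \emph{affine} if it sends each variable
to a polynomial of degree $\leq1$. We fix commuting affine derivations $D_1,\ldots,D_r$ of
divergence zero, and a skew-symmetric matrix $c=(c_{ij})$ with entries in $k$. Set
$$R'=R[h,z_1,z'_1,\ldots,z_r,z'_r],\qquad
D'_j=D_j+z_j\frac{\partial}{\partial z_j}-z'_j\frac{\partial}{\partial z'_j}.$$
Let $B(c)$ be the algebra generated by $R'$ and $u_1,\ldots,u_r$ with the relations
\begin{equation}\label{relB}
[u_j,F]=D'_jF\quad(F\in R'),\qquad[u_i,u_j]=c_{ij}h.
\end{equation}
Let $S(c)$ be the polynomial algebra $R'[u_1,\ldots,u_r]$ with the Poisson bracket given by the
same formulas. The Jacobi identity holds because the $D'_j$ commute and annihilate $h$.

The linear and constant parts of (\ref{relB}) define a Lie algebra $\g(c)$ on the span of the
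generators, and a cocycle $f$ independent of $c$. We have $B(c)=U_f(\g(c))$ and
$S(c)=S_f(\g(c))$. The variables of $R'$ span an abelian ideal of $\g(c)$ with abelian
quotient, and $\g(c)$ is unimodular since the $D'_j$ have divergence zero. So $B(c)$ is
Calabi-Yau. We filter it by giving order 0 to $R'$ and order 1 to the $u_j$. For every $c$, the
Poisson algebra $\mathrm{gr}(B(c))$ is then $S(0)$.

\begin{Po}\label{equiv}
The following are equivalent.
\\ 1) The Brylinski spectral sequence of $B(c)$ degenerates at $E^2$.
\\ 2) The algebras $B(c)$ and $B(0)$ are isomorphic.
\\ 3) The Poisson algebras $S(c)$ and $S(0)$ are isomorphic.
\\ 4) There exist $F_1,\ldots,F_r\in R$ such that $D_iF_j-D_jF_i=c_{ij}$ for all $i,j$.
\end{Po}
\Bdm
Note first that 4) holds as soon as there exist $G_j\in R'$ with
\begin{equation}\label{cob}
D'_iG_j-D'_jG_i=c_{ij}h.
\end{equation}
It suffices to set all the $z_l$ and $z'_l$ equal to zero and to take the coefficient of $h$.

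Let $\pi$ be the bivector of $S(0)$, and let
$\gamma=h\sum_{i<j}c_{ij}\,\frac{\partial}{\partial u_i}\wedge\frac{\partial}{\partial u_j}$.
The Rees algebra of $B(c)$ is generated over $k[\hbar]$ by $R'$ and the $\hbar u_j$. It is the
Sridharan algebra over $k[\hbar]$ corresponding to the bivector
$\Pi=\hbar\pi+\hbar^2\gamma$. By (\ref{kassel}), its Hochschild homology $H$ is the Poisson
homology of $\Pi$.

\medskip\noindent\emph{4) implies the other statements.} The substitution
$u_j\mapsto u_j+hF_j$ defines a filtered isomorphism $B(c)\rightarrow B(0)$ and a Poisson
isomorphism $S(c)\rightarrow S(0)$. For $c=0$, the module $H$ is the homology of
$(\Omega^\bullet(S(0))[\hbar],\hbar\delta)$, whose torsion is annihilated by $\hbar$. Lemma
\ref{torsion} gives 1).

\medskip\noindent\emph{1) implies 4).} The Hamiltonian vector fields of $\Pi$ have divergence
zero. So contraction with the standard volume form identifies, up to signs, the Poisson chain
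complex with the complex of polyvector fields with differential $[\Pi,\cdot\,]$
(see~\cite{xu}). The 2-coboundaries are the $L_X\Pi$, where $X$ is a polynomial vector field
with coefficients in $k[\hbar]$. For $X=h\,\partial/\partial h$ we get
$L_X\Pi=\hbar^2\gamma$. Hence $\gamma$ is a cocycle whose class is a torsion element of $H$.

By Lemma \ref{torsion}, $\hbar\gamma=L_X\Pi$ for some $X$. Dividing by $\hbar$ and setting
$\hbar=0$, we obtain $\gamma=L_{X_0}\pi$. Evaluated on $(u_i,u_j)$, this reads
$$c_{ij}h=-\{X_0u_i,u_j\}-\{u_i,X_0u_j\}=D'_j(X_0u_i)-D'_i(X_0u_j),$$
where the $D'_j$ act on $R'[u_1,\ldots,u_r]$ through the coefficients. Setting all the $u_l$
equal to zero, we see that the elements $G_j=-(X_0u_j)|_{u=0}$ satisfy (\ref{cob}).

\medskip\noindent\emph{2) implies 4).} We show that $F_0B=R'$ and $F_1B$ are determined by the
ring structure of $B=B(c)$. Let $b\in B$ have order $p\geq1$ and symbol $\bar b$. The element
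$[b,z_j]$ belongs to $F_{p-1}B$, and its class modulo $F_{p-2}B$ is
$z_j\,\partial\bar b/\partial u_j$. This class is non-zero for some $j$. It follows that $R'$
is the centralizer of $z_1,\ldots,z_r$, and that
$$F_1B=\{b\in B\mid[b,R']\subset R'\}.$$
Consider the set $\mathcal N$ of non-zero elements $b$ such that $[B,b]\subset Bb$. It contains
the normal elements $z_j$. If $b\in\mathcal N$, then $[z_j,b]$ is a multiple of $b$ of smaller
order, so it is zero since $\mathrm{gr}(B)$ is a domain. Thus
$\{z_1,\ldots,z_r\}\subset\mathcal N\subset R'$, and $R'$ is the centralizer of $\mathcal N$.

Any isomorphism $B(0)\rightarrow B(c)$ therefore maps $F_0$ onto $F_0$ and $F_1$ onto $F_1$. In
$F_1B(0)$, the subspace $\bigoplus_jR'u_j$ is a complement of $R'$ which is closed under
commutators. So $F_1B(c)$ contains such a complement $\mathcal L$ as well. Choose $G_j\in R'$
with $u_j-G_j\in\mathcal L$. Then
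$$[u_i-G_i,u_j-G_j]=c_{ij}h-D'_iG_j+D'_jG_i$$
belongs to $\mathcal L\cap R'=0$, which is (\ref{cob}).

\medskip\noindent\emph{3) implies 4).} The previous argument applies to $S(c)$, filtered by the
degree in the $u_j$, with Poisson brackets in place of commutators.
\Edm

\section{Affine vector fields and Diophantine sets}

It remains to realize any recursively enumerable set by condition 4) of Proposition
\ref{equiv}. By the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{mat}, such a set
has the form
$$W=\{m_1\mid m=(m_1,\ldots,m_n)\in\N^n,\ P(m)=0\}$$
for a polynomial $P=\sum_{\alpha\in I}p_\alpha m^\alpha$ with integer coefficients. Here
$I=\{\alpha\in\N^n\mid|\alpha|\leq e\}$ for some $e\geq1$.

Let $\epsilon_1,\ldots,\epsilon_n$ be the standard basis of $\N^n$. In this section, set
$k[x]=k[x_0,\ldots,x_n]$ and $\partial_i=\partial/\partial x_i$. For $t\in k$, consider the
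following system in the unknowns $\varphi_\alpha$ ($\alpha\in I$) and $g_0,\ldots,g_n$:
\begin{equation}\label{sys}
\begin{aligned}
x_i\,\partial_i\varphi_\alpha-x_0\,\partial_0\varphi_{\alpha+\epsilon_i}&=0
\qquad(|\alpha|<e,\ 1\leq i\leq n),\\
\textstyle\sum_\alpha p_\alpha\,\partial_0\varphi_\alpha&=0,\\
\partial_0\varphi_{\epsilon_1}-t\,\partial_0\varphi_0&=0,\\
\textstyle\partial_0\varphi_0+x_0g_0+\sum_{i\geq1}(x_i-1)g_i&=1.
\end{aligned}
\end{equation}

\begin{Lm}\label{pde}
The system (\ref{sys}) has a solution in $k[x]$ if and only if $t\in W$.
\end{Lm}
\Bdm
If $P(m)=0$ and $m_1=t$, take $\varphi_\alpha=m^\alpha x_0x_1^{m_1}\cdots x_n^{m_n}$. The $g_i$
exist because $\partial_0\varphi_0$ takes the value 1 at $(0,1,\ldots,1)$.

Conversely, given a solution, let $\psi_\alpha\in k[x_1,\ldots,x_n]$ be the coefficient of
$x_0$ in $\varphi_\alpha$, and set $E_i=x_i\partial_i$. The first equations give
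$\psi_\alpha=E_1^{\alpha_1}\cdots E_n^{\alpha_n}\psi_0$. The other ones give
$$P(E_1,\ldots,E_n)\psi_0=0,\qquad E_1\psi_0=t\psi_0,\qquad\psi_0(1,\ldots,1)=1.$$
So $\psi_0\neq0$, and the exponent $m$ of any of its monomials satisfies $P(m)=0$ and $m_1=t$.
\Edm

If $N$ is the number of equations, (\ref{sys}) can be written in $k[x]^N$ as
\begin{equation}\label{vec}
\sum_{i,\alpha}(\partial_i\varphi_\alpha)\,\beta_{i\alpha}+\sum_ig_i\,\rho_i=\nu,
\end{equation}
where the entries of the vectors $\beta_{i\alpha}$ and $\rho_i$ have degree $\leq1$, and $\nu$
is a constant vector. The parameter $t$ occurs only in one constant term.

Next we replace the partial derivatives by a single derivation. Set
$R_0=k[x][y_0,\ldots,y_n]$ and $\xi=\sum_iy_i\partial_i$. Let $\xi$ act coordinatewise on the
free module $M=R_0^I\oplus R_0^N$. Denote its basis by $(\mathbf e_j)_{j\in J}$, where $J$ is
now the disjoint union of $I$ and $\{1,\ldots,N\}$. We view $\beta_{i\alpha}$, $\rho_i$ and
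$\nu$ in the second summand. Let $(b_l)$ be the finite family formed by the vectors
$$y_i\mathbf e_\alpha-\beta_{i\alpha}\quad\mbox{and}\quad\rho_i
\qquad(0\leq i\leq n,\ \alpha\in I),$$
and let $M'\subset M$ be the submodule generated by the $b_l$ and the $\xi b_l$.

\begin{Lm}\label{module}
The system (\ref{vec}) has a solution in $k[x]$ if and only if $\nu\in\xi M+M'$.
\end{Lm}
\Bdm
For $\varphi_\alpha\in k[x]$, we have
$\xi(\sum_\alpha\varphi_\alpha\mathbf e_\alpha)\equiv
\sum_{i,\alpha}(\partial_i\varphi_\alpha)\beta_{i\alpha}$ modulo $M'$. This proves the direct
implication.

For the converse, give degree 0 to the $x_i$ and to the $\mathbf e_\alpha$ for $\alpha\in I$,
and degree 1 to the $y_i$ and to the other basis vectors. Then $\xi$, $\nu$ and the $b_l$ are
homogeneous of degree 1, while the $\xi b_l$ have degree 2. Taking the component of degree 1,
we get
$$\nu=\xi\Big(\sum_\alpha\varphi_\alpha\mathbf e_\alpha\Big)
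+\sum_{i,\alpha}s_{i\alpha}(y_i\mathbf e_\alpha-\beta_{i\alpha})+\sum_ig_i\rho_i$$
with all coefficients in $k[x]$. The coefficient of $y_i\mathbf e_\alpha$ shows that
$s_{i\alpha}=-\partial_i\varphi_\alpha$, and what remains is (\ref{vec}).
\Edm

Write $b_l=\sum_jb_{lj}\mathbf e_j$ and $\nu=\sum_j\nu_j\mathbf e_j$. Let $R$ be the polynomial
algebra over $R_0$ in two new variables $w_l$, $w'_l$ for each $l$. Define derivations of $R$,
indexed by $\{*\}\cup J$, by
$$D_*=\xi+\sum_lw'_l\frac{\partial}{\partial w_l},\qquad
D_j=\sum_l\Big(b_{lj}\frac{\partial}{\partial w_l}
+\xi(b_{lj})\frac{\partial}{\partial w'_l}\Big).$$
They are affine and have divergence zero. The $D_j$ for $j\in J$ commute with each other, since
they vanish on $R_0$ and their coefficients lie in $R_0$. The commutator $[D_*,D_j]$ vanishes
on $R_0$, sends $w_l$ to $\xi(b_{lj})-\xi(b_{lj})=0$, and sends $w'_l$ to $\xi^2(b_{lj})$. The
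last element is zero because $b_{lj}$ has degree $\leq1$. So all these derivations commute. Let
$c$ be the skew-symmetric matrix with $c_{*j}=\nu_j$ and $c_{ij}=0$ for $i,j\in J$.

\begin{Lm}\label{fields}
These derivations and this matrix satisfy condition 4) of Proposition \ref{equiv} if and only
if $\nu\in\xi M+M'$.
\end{Lm}
\Bdm
The condition $\nu\in\xi M+M'$ means that there exist $F_j$, $s_l$, $s'_l$ in $R_0$ with
\begin{equation}\label{last}
\xi(F_j)-\sum_l\left(s_l\,b_{lj}+s'_l\,\xi(b_{lj})\right)=\nu_j\qquad(j\in J).
\end{equation}
Given such elements, set $F_*=\sum_l(s_lw_l+s'_lw'_l)$. Then (\ref{last}) says that
$D_*F_j-D_jF_*=c_{*j}$, and we have $D_iF_j=0$ for $i,j\in J$.

Conversely, assume that $D_*F_j-D_jF_*=\nu_j$ with $F_*$ and $F_j$ in $R$. Setting all the
$w_l$ and $w'_l$ equal to zero gives (\ref{last}) for the restrictions of $F_j$,
$\partial F_*/\partial w_l$ and $\partial F_*/\partial w'_l$.
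\Edm

\noindent\emph{Proof of Theorem \ref{cy}.} Apply the construction of Section 4 to the
derivations $D_*$, $D_j$ and to the matrix $c$. The parameter $t$ enters only one constant term
of one derivation, and all the other coefficients are integers. Hence the Lie algebras
$\g=\g(c)$ and $\g_0=\g(0)$ are defined over $\Q$ and do not depend on $t$, and their common
cocycle has the form $f_t=f+tf'$. We have $B(c)=U_{f_t}(\g)$ and $B(0)=U_{f_t}(\g_0)$, and
similarly for the Poisson algebras. By Proposition \ref{equiv}, each of the statements 1), 2),
3) of the theorem is equivalent to condition 4) of that proposition. By Lemmas \ref{fields},
\ref{module} and \ref{pde}, this condition is equivalent to $t\in W$.
\Edm

\begin{thebibliography}{99}

\bibitem{ap} S. A. Abramov, M. Petkov\v{s}ek, On polynomial solutions of linear partial
differential and ($q$-)difference equations, in \emph{Computer Algebra in Scientific Computing},
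Lecture Notes in Comput. Sci. \textbf{7442}, Springer, 2012, 1-11.
\bibitem{bp} R. Berger, A. Pichereau, Calabi-Yau algebras viewed as deformations of Poisson
algebras, arXiv:1107.4472.
\bibitem{bb} M. Bhargava, A. Burungale, A Diophantine definition of $\mathbb{Z}$ in $\Q$,
arXiv:2611.16130.
\bibitem{bg} J. Block, E. Getzler, Equivariant cyclic homology and equivariant differential
forms, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{27} (1994), 493-527.
\bibitem{bry} J.-L. Brylinski, A differential complex for Poisson manifolds,
\emph{J. Differential Geom.} \textbf{28} (1988), 93-114.
\bibitem{dl} J. Denef, L. Lipshitz, Power series solutions of algebraic differential equations,
\emph{Math. Ann.} \textbf{267} (1984), 213-238.
\bibitem{hvz} J.-W. He, F. Van Oystaeyen, Y. Zhang, Cocommutative Calabi-Yau Hopf algebras and
deformations, \emph{J. Algebra} \textbf{324} (2010), 1921-1939.
\bibitem{kas} C. Kassel, L'homologie cyclique des alg\`ebres enveloppantes,
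\emph{Invent. Math.} \textbf{91} (1988), 221-251.
\bibitem{kon} M. Kontsevich, Deformation quantization of Poisson manifolds,
\emph{Lett. Math. Phys.} \textbf{66} (2003), 157-216.
\bibitem{mar} N. Marconnet, Homologies of cubic Artin-Schelter regular algebras,
\emph{J. Algebra} \textbf{278} (2004), 638-665.
\bibitem{mat} Yu. V. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.
\bibitem{oai} OpenAI, Hilbert's tenth problem over the rational numbers, preprint, 2026,
github.com/openai/math.
\bibitem{poo} B. Poonen, Undecidable problems: a sampler, arXiv:1204.0299.
\bibitem{sri} R. Sridharan, Filtered algebras and representations of Lie algebras,
\emph{Trans. Amer. Math. Soc.} \textbf{100} (1961), 530-550.
\bibitem{vdb} M. Van den Bergh, Non-commutative homology of some three-dimensional quantum
spaces, \emph{K-Theory} \textbf{8} (1994), 213-230.
\bibitem{xu} P. Xu, Gerstenhaber algebras and BV-algebras in Poisson geometry,
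\emph{Comm. Math. Phys.} \textbf{200} (1999), 545-560.

\end{thebibliography}
\end{document}
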